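\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Dau}{\mathfrak{Dau}}
\newcommand{\pDau}{\mathfrak{pDau}}
\newcommand{\oct}{\mathfrak{oct}}
\newcommand{\roct}{\mathfrak{rig}\text{-}\mathfrak{oct}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Transfinite Daugavet $C(K)$ spaces]{A short proof of the characterisation of transfinite Daugavet $C(K)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

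\begin{abstract}
Avil\'es, Langemets, Mart\'in and Rueda Zoca computed the four cardinal indices of $C(K)$ attached to the Daugavet property, octahedrality and their exact versions, in terms of the reaping number $\rr(K)$ and the $G_\delta$-points of the compact space $K$. We give a short proof of their theorem, including the exceptional case. A single lemma, based on passing to the smaller of the positive and negative parts of a function, covers finite and infinite cardinals at once. The only tools are Urysohn's lemma and the Riesz representation theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Daugavet property originates in the identity $\|\mathrm{Id}+T\|=1+\|T\|$, proved for compact operators on $C[0,1]$ in \cite{daugavet}. Requiring this identity for all rank-one operators on a Banach space amounts to a geometric condition: each slice of the unit ball contains points at distance almost $2$ from any given unit vector \cite{kssw}. It is classical that $C(K)$ has this property exactly when $K$ has no isolated points. The monograph \cite{kmrzw} gives an account of the theory.

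Finer information is obtained by prescribing many unit vectors at the same time. This was done for octahedral norms by Ciaci, Langemets and Lissitsin \cite{cll}, and for the Daugavet property by Avil\'es, Langemets, Mart\'in and Rueda Zoca \cite{almr}. We follow the conventions of the latter paper.

\begin{definition}\label{def:properties}
Let $\kappa$ be a cardinal, finite or infinite, and let $X\neq\{0\}$ be a real Banach space with closed unit ball $B_X$ and unit sphere $S_X$.
\begin{enumerate}
\item $X$ has the \emph{$\kappa$-Daugavet property} if, given $\{y_\alpha\colon\alpha<\kappa\}\subseteq S_X$ and $\varepsilon>0$, each slice of $B_X$ contains some $x$ with $\|y_\alpha+x\|>2-\varepsilon$ for all $\alpha$.
\item $X$ is \emph{$\kappa$-octahedral} if, given $\{y_\alpha\colon\alpha<\kappa\}\subseteq S_X$ and $\varepsilon>0$, some $x\in S_X$ satisfies $\|y_\alpha\pm x\|>2-\varepsilon$ for all $\alpha$ and both signs.
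\end{enumerate}
Writing ``$=2$'' in place of ``$>2-\varepsilon$'' defines the \emph{$\kappa$-perfect Daugavet property} and \emph{$\kappa$-rigid octahedrality}. The least cardinals at which these four properties fail are denoted, in the same order, by $\Dau(X)$, $\oct(X)$, $\pDau(X)$ and $\roct(X)$.
\end{definition}

For $X=C(K)$, all four indices are determined in \cite[Theorem~4.5]{almr}. They equal a topological invariant $\rr(K)$, the reaping number of $K$, with one exception: when $K$ has a $G_\delta$-point and no isolated point, $\pDau$ and $\roct$ drop to $1$, while the other two indices and $\rr(K)$ equal $\omega$. The invariant $\rr(K)$ extends the reaping number of a Boolean algebra, for which see \cite{bs,laflamme}. The purpose of this note is to give a simpler proof of that theorem.

The difficulty lies in the lower bounds, where the function $x$ of Definition~\ref{def:properties} has to be found inside a given slice. The proof in \cite{almr}, which is the only one we know of, treats this in three separate ways. The ordinary Daugavet property of $C(K)$ is quoted from the literature. The $\kappa$-perfect Daugavet property for finite $\kappa$ is obtained from the Hahn decomposition, regularity of measures and Tietze's theorem \cite[Theorem~4.1]{almr}. For infinite $\kappa$, the reaping number is first described by means of three closed sets \cite[Lemma~4.4]{almr}. A weakly convergent sequence is then built by a recursion involving two chains of open sets, with three closed sets and three cut-off functions at each stage.

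We replace all three arguments by Lemma~\ref{lemma:slice}. The point is that a function taking the values $1$ and $-1$ on each set of a suitable family can be rebuilt inside its own positive part, or inside its own negative part. One of these parts carries at most half of its integral, so such functions can be made as small as we like in $L_1$-norm. A small one can then be grafted onto any element of a slice without leaving the slice.

Several ingredients have earlier sources. Altering a function where the relevant measure is small goes back to Daugavet's own proof, recounted in \cite{werner}. Gluing by a pointwise convex combination is standard; see \cite[Section~2.1]{gmr} for a recent instance. Applying the definition of $\rr(K)$ to the traces of a family on an open set is the idea in the proof of \cite[Lemma~4.4]{almr}. The easy upper bounds in Steps~2 and~3 below use the same test functions as \cite{almr}, as does the passage to countably many level sets in Step~1. Our contribution is Lemma~\ref{lemma:slice} and the reduction of every lower bound to it. No result of \cite{almr} is assumed.

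Section~\ref{sect:notation} fixes the terminology, Section~\ref{sect:CK} contains the proof, and Section~\ref{sect:remarks} has two remarks on the lemma.

\section{Notation and preliminary results}\label{sect:notation}

Throughout, $K$ is a non-empty compact Hausdorff space and $C(K)$ consists of real-valued functions. We abbreviate $\{t\in K\colon f(t)>c\}$ to $\{f>c\}$, and similarly for other conditions. We put $f^+=\max\{f,0\}$ and $\N=\{1,2,\dots\}$. By the Riesz representation theorem, the \emph{slices} of $B_{C(K)}$ are the non-empty sets
\begin{equation}\label{eq:slice}
S=\Bigl\{g\in B_{C(K)}\colon \int_K g\,d\mu>c\Bigr\},
\end{equation}
where $\mu$ is a finite signed regular Borel measure and $c$ is a real number. A point $x\in K$ is a \emph{$G_\delta$-point} if $\{x\}$ is an intersection of countably many open sets.

\begin{definition}
Let $\F$ be a family of non-empty subsets of $K$. A function $u\in B_{C(K)}$ \emph{splits} $\F$ if it takes both values $1$ and $-1$ on every member of $\F$. If such a function exists, we call $\F$ \emph{splittable}. We call $\F$ \emph{hereditarily splittable} if $\{A\cap U\colon A\in\F\}$ is splittable for each open set $U$ that meets all members of $\F$.
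\end{definition}

By Urysohn's lemma, $\F$ is splittable if and only if there are two disjoint closed sets each of which meets all members of $\F$. Hence \cite[Definition~4.3]{almr} reads as follows.

\begin{definition}
The \emph{reaping number} $\rr(K)$ is the least cardinality of a family of non-empty open subsets of $K$ that is not splittable.
\end{definition}

By continuity, a base of open neighbourhoods of a point is never splittable, so $\rr(K)$ is well defined. The empty family is splittable, so $\rr(K)\geq1$.

\begin{lemma}\label{lemma:easy}
The following statements hold.
\begin{enumerate}
\item $\rr(K)=1$ if $K$ has an isolated point, and $\rr(K)\geq\omega$ otherwise.
\item A family of fewer than $\rr(K)$ non-empty open sets is hereditarily splittable.
\item If $K$ has no $G_\delta$-points, a finite family of non-empty $G_\delta$ sets is hereditarily splittable.
\end{enumerate}
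\end{lemma}

\begin{proof}
A finite family of infinite sets is splittable: choose two points from each set, all distinct, to form two disjoint finite sets meeting every member. If $K$ has no isolated points, its non-empty open sets are infinite, so $\rr(K)\geq\omega$. If $x$ is isolated, the family $\{\{x\}\}$ is not splittable. This gives (1). In (2), the traces are again fewer than $\rr(K)$ non-empty open sets. In (3), the traces are non-empty $G_\delta$ sets, and they are infinite because each point of a finite $G_\delta$ set is a $G_\delta$-point.
\end{proof}

\section{\texorpdfstring{$C(K)$}{C(K)} spaces}\label{sect:CK}

We begin with the lemma that moves a splitting function into a slice.

\begin{lemma}\label{lemma:slice}
If $\F$ is hereditarily splittable, then every slice of $B_{C(K)}$ contains a function that splits $\F$.
\end{lemma}

\begin{proof}
Let $S$ be as in \eqref{eq:slice} and write $\|u\|_1=\int_K|u|\,d|\mu|$. Taking $U=K$ in the hypothesis, we get a function $u$ that splits $\F$. So does $-u$, and hence we may assume that $\|u^+\|_1\leq\frac12\|u\|_1$. The open set $U=\{u>2/3\}$ meets all members of $\F$, so some $w$ splits $\{A\cap U\colon A\in\F\}$. The function
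\begin{equation}\label{eq:shrink}
v=w\cdot\min\bigl\{1,\tfrac32u^+\bigr\}\in B_{C(K)}
\end{equation}
agrees with $w$ on $U$. Therefore $v$ splits $\F$, and
\[
\|v\|_1\leq\tfrac32\|u^+\|_1\leq\tfrac34\|u\|_1 .
\]
Repeating this, we see that $\F$ is split by functions of arbitrarily small $\|\cdot\|_1$.

Now fix $h\in S$, choose $u$ splitting $\F$ with $2\|u\|_1<\int_K h\,d\mu-c$, and put
\begin{equation}\label{eq:glue}
g=u+(1-|u|)\,h .
\end{equation}
Then $|g|\leq1$, and $g=u$ wherever $|u|=1$, so $g$ splits $\F$. Since $|g-h|\leq2|u|$, we have $\int_K g\,d\mu\geq\int_K h\,d\mu-2\|u\|_1>c$. Thus $g\in S$.
\end{proof}

We can now prove the theorem of Avil\'es, Langemets, Mart\'in and Rueda Zoca.

\begin{theorem}[{\cite[Theorem~4.5]{almr}}]\label{theo:main}
Let $K$ be a compact space. If $K$ has an isolated point, or has no $G_\delta$-points, then
\[
\pDau(C(K))=\roct(C(K))=\Dau(C(K))=\oct(C(K))=\rr(K).
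\]
In the remaining case, where $K$ has a $G_\delta$-point and no isolated point,
\[
\pDau(C(K))=\roct(C(K))=1<\omega=\Dau(C(K))=\oct(C(K))=\rr(K).
\]
\end{theorem}

\begin{proof}
All four properties are trivial for $\kappa=0$, so all four indices are at least $1$.

\smallskip
\emph{Step 1. The indices $\Dau$ and $\oct$ are at least $\rr(K)$. So are $\pDau$ and $\roct$ if $K$ has no $G_\delta$-points.}

Fix $1\leq\kappa<\rr(K)$, a family $\{f_\alpha\colon\alpha<\kappa\}\subseteq S_{C(K)}$, a slice $S$ and $\varepsilon>0$. It suffices to find $g\in S$ of norm one with $\|f_\alpha\pm g\|>2-\varepsilon$ for all $\alpha$ and both signs, and with $\|f_\alpha\pm g\|=2$ if there are no $G_\delta$-points. These conditions do not change when $f_\alpha$ is replaced by $-f_\alpha$, so we assume that $\max f_\alpha=1$ for all $\alpha$. Define
\[
\F=\begin{cases}
\bigl\{\{f_\alpha>1-1/n\}\colon\alpha<\kappa,\ n\in\N\bigr\}&\text{if $\kappa$ is infinite},\\[2pt]
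\bigl\{\{f_\alpha=1\}\colon\alpha<\kappa\bigr\}&\text{if $\kappa$ is finite and $K$ has no $G_\delta$-points},\\[2pt]
\bigl\{\{f_\alpha>1-\varepsilon\}\colon\alpha<\kappa\bigr\}&\text{otherwise}.
\end{cases}
\]
In each case $|\F|\leq\kappa$, and $\F$ is hereditarily splittable by Lemma~\ref{lemma:easy}. By Lemma~\ref{lemma:slice}, some $g\in S$ splits $\F$; in particular $\|g\|=1$. On each member of $\F$, evaluate $f_\alpha+g$ at a point where $g=1$ and $f_\alpha-g$ at a point where $g=-1$. This gives $\|f_\alpha\pm g\|=2$ in the first two cases and $\|f_\alpha\pm g\|>2-\varepsilon$ in the third.

\smallskip
\emph{Step 2. All four indices are at most $\rr(K)$.}

It is enough to consider $\oct$ and $\Dau$, as the other two properties are stronger. Let $\{W_\alpha\colon\alpha<\rr(K)\}$ be a family of non-empty open sets that is not splittable. If $K$ has an isolated point $x$, we take the family whose only member is $W_0=\{x\}$. Choose continuous $f_\alpha\colon K\to[0,1]$ of norm one vanishing outside $W_\alpha$. For $g\in B_{C(K)}$ we have $f_\alpha+g\geq-1$ everywhere and $f_\alpha+g\leq1$ outside $W_\alpha$, so
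\begin{equation}\label{eq:test}
\|f_\alpha+g\|>3/2\quad\Longrightarrow\quad g(t)>1/2\ \text{ for some }t\in W_\alpha .
\end{equation}
Hence no $g\in B_{C(K)}$ satisfies $\|f_\alpha\pm g\|>3/2$ for all $\alpha$ and both signs: otherwise the disjoint closed sets $\{g\geq1/2\}$ and $\{g\leq-1/2\}$ would both meet every $W_\alpha$. This proves $\oct(C(K))\leq\rr(K)$. If $\rr(K)$ is infinite, the family of all $\pm f_\alpha$ has at most $\rr(K)$ elements and shows that $\Dau(C(K))\leq\rr(K)$. If $\rr(K)$ is finite, then $W_0=\{x\}$ by Lemma~\ref{lemma:easy}(1). In that case \eqref{eq:test} gives $\|f_0+g\|\leq3/2$ throughout the slice $\{g\in B_{C(K)}\colon g(x)<0\}$, so $\Dau(C(K))=1$.

\smallskip
\emph{Step 3. If $K$ has a $G_\delta$-point $x$, then $\pDau(C(K))=\roct(C(K))=1$ and $\rr(K)\leq\omega$.}

Write $\{x\}=\bigcap_{n\in\N}V_n$ with $V_n$ open, and take continuous $\varphi_n\colon K\to[0,1]$ with $\varphi_n(x)=1$ and vanishing outside $V_n$. Then $f=\sum_n2^{-n}\varphi_n$ maps $K$ into $[0,1]$ and $\{f=1\}=\{x\}$. For $g\in B_{C(K)}$, the equality $\|f+g\|=2$ forces $g(x)=1$. So it fails throughout the slice $\{g\in B_{C(K)}\colon g(x)<0\}$, and it cannot hold for both $g$ and $-g$. Thus both indices equal $1$. By compactness, the sets $\{f>1-1/n\}$ form a base of neighbourhoods of $x$, whence $\rr(K)\leq\omega$.

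\smallskip
Steps 1 and 2 give $\Dau(C(K))=\oct(C(K))=\rr(K)$ for every $K$, and they give the whole statement when $K$ has no $G_\delta$-points. If $K$ has a $G_\delta$-point, Step~3 shows that the other two indices equal $1$. Together with Lemma~\ref{lemma:easy}(1), it also shows that $\rr(K)=1$ when $K$ has an isolated point and $\rr(K)=\omega$ when it has none.
\end{proof}

The case $\kappa=1$, which in \cite[Theorem~4.1]{almr} is established beforehand as an input to the proof, now follows from Theorem~\ref{theo:main} and Lemma~\ref{lemma:easy}(1).

\begin{corollary}
The space $C(K)$ has the Daugavet property if and only if $K$ has no isolated points. It has the $1$-perfect Daugavet property if and only if $K$ has no $G_\delta$-points, and then it has the $n$-perfect Daugavet property for all $n\in\N$.
\end{corollary}

\section{Remarks}\label{sect:remarks}

\begin{remark}
The word ``hereditarily'' cannot be removed from Lemma~\ref{lemma:slice}. For $K=\{0,1\}$ the family $\{K\}$ is splittable, but no function in the slice $\{g\in B_{C(K)}\colon g(0)+g(1)>1\}$ splits it.
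\end{remark}

\begin{remark}
The recursion of \cite{almr} also yields a disjointly supported sequence, which Rueda Zoca has used to study spaces of operators \cite[Section~4]{rz}. Such a sequence can be recovered from our argument as well. Let $\F$ be hereditarily splittable and let $u$ split it. Applying \eqref{eq:shrink} to $u$ and to $-u$ gives two splitting functions, vanishing outside $\{u>0\}$ and $\{u<0\}$ respectively. Keep the first one and repeat the operation on the second. This produces functions $u_1,u_2,\dots$ that split $\F$ and satisfy $u_nu_m=0$ for $n\neq m$. In particular, $\sum_n\int_K|u_n|\,d|\mu|\leq|\mu|(K)$ for each $\mu$. So for every $h\in B_{C(K)}$, the functions $u_n+(1-|u_n|)h$ given by \eqref{eq:glue} split $\F$ and converge weakly to $h$.
\end{remark}

\end{document}
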